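\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}

\title{A direct bijection for colored factorizations of a long cycle into any number of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r$ we construct an explicit bijection between the factorizations of an $n$-cycle into $r$ colored permutations with prescribed color sizes and a product of elementary sets. This extends the result of Morales and Vassilieva for $r\le 3$ and gives a fully bijective proof of Jackson's formula for all $r$, with no determinants and no cancellations. The construction removes one factor at a time while recording a set of points that meets every cycle of the remaining product. It allows an arbitrary fixed extra factor, and it yields a product rule for factors with nested supports. We also show that it covers every class function of the product for which the count depends only on the numbers of colors.
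\end{abstract}

\section{Introduction}

\subsection{Connection coefficients and their generating series}

Fix $n,r\ge1$ and write $[n]=\{1,\dots,n\}$. Permutations are composed from right to left, and $\gamma_n=(1\,2\cdots n)$. For partitions $\la^1,\dots,\la^r$ of $n$, the \emph{connection coefficient} $k^n_{\la^1,\dots,\la^r}$ counts the factorizations $\gamma_n=\pi_1\cdots\pi_r$ in $\Sn_n$ in which $\pi_t$ has cycle type $\la^t$. We write $\ell(\la)$ for the number of parts of $\la$, and $p_\la$, $m_\la$ for the power sum and monomial symmetric functions.

Let $\al=(\al_1,\dots,\al_\ell)$ be a composition of $n$. A \emph{colored permutation of type $\al$} is a pair $(\pi,\phi)$, where $\pi\in\Sn_n$ and $\phi:[n]\to[\ell]$ is constant on the cycles of $\pi$ and takes each value $c$ exactly $\al_c$ times. There are $n!$ such pairs. Let $\cC(\al^1,\dots,\al^r)$ be the set of tuples $(\pi_t,\phi_t)_{t\in[r]}$ of colored permutations of types $\al^1,\dots,\al^r$ with $\pi_1\cdots\pi_r=\gamma_n$. Throughout,
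\[
\ell_t=\ell(\al^t),\qquad d_t=n-\ell_t .
\]
A \emph{pattern} in $\cP_q(d_1,\dots,d_r)$ is a partition of the set $\{(t,i): t\in[r],\ i\in[d_t]\}$ into $q$ blocks such that no block contains two pairs with the same $t$.

Our main result is the following.

\begin{thm}\label{thm:main}
For all compositions $\al^1,\dots,\al^r$ of $n$ there is an explicit bijection
\[
\Theta:\ \cC(\al^1,\dots,\al^r)\ \longrightarrow\ [n]^{r-1}\times\prod_{t=1}^r\Sn_{\ell_t-1}\times\cP_{n-1}(d_1,\dots,d_r).
\]
Both $\Theta$ and its inverse are computable in time polynomial in $n$ and $r$. Consequently, the coefficient of $m_{\la^1}(\mathbf x^1)\cdots m_{\la^r}(\mathbf x^r)$ in
\begin{equation}\label{eq:series}
\sum_{\mu^1,\dots,\mu^r\vdash n}k^n_{\mu^1,\dots,\mu^r}\;p_{\mu^1}(\mathbf x^1)\cdots p_{\mu^r}(\mathbf x^r)
\end{equation}
is $n^{r-1}\prod_t(\ell(\la^t)-1)!\cdot\bigl|\cP_{n-1}\bigl(n-\ell(\la^1),\dots,n-\ell(\la^r)\bigr)\bigr|$.
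\end{thm}

Let $M_q(d_1,\dots,d_r)$ be the number of \emph{covers}, that is, tuples of sets $(T_1,\dots,T_r)$ with $|T_t|=d_t$ and $T_1\cup\dots\cup T_r=[q]$. A pattern whose blocks are labeled by $[q]$ is the same as a cover with a linear order on each $T_t$. Hence
\begin{equation}\label{eq:covers}
q!\,|\cP_q(d_1,\dots,d_r)|=d_1!\cdots d_r!\;M_q(d_1,\dots,d_r),
\end{equation}
and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:MV}
|\cC(\al^1,\dots,\al^r)|=\frac{n!^{\,r-1}\,M_{n-1}(d_1,\dots,d_r)}{\prod_{t}\binom{n-1}{\ell_t-1}} .
\end{equation}
For $r=3$ this is \cite[Theorem 1.1]{MV}. Letting the compositions vary, we obtain Jackson's formula \cite{J} in bijective form.

\begin{cor}\label{cor:Jackson}
The factorizations of $\gamma_n$ into $r$ colored permutations using $\ell_1,\dots,\ell_r$ colors are in explicit bijection with the pairs formed by an element of $\Sn_n^{\,r-1}$ and a cover of $[n-1]$ by sets of sizes $n-\ell_1,\dots,n-\ell_r$.
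\end{cor}

The bijection belongs to a larger family (Theorem~\ref{thm:general}) in which the product need not be a long cycle. For $\rho\in\Sn_n$, let $\eta_q(\rho)$ be the number of $(q+1)$-subsets of $[n]$ that meet every cycle of $\rho$, and put
\[
H_\rho(x)=\sum_{q=0}^{n-1}\eta_q(\rho)\,x^{n-1-q}=\prod_{C\text{ cycle of }\rho}\bigl((1+x)^{|C|}-x^{|C|}\bigr).
\]
Note that $\eta_0(\rho)$ equals $n$ if $\rho$ is an $n$-cycle and $0$ otherwise. The larger family leads to an extension of \eqref{eq:MV} to factors with prescribed supports.

\begin{thm}\label{thm:nested}
Let $I_1,\dots,I_r$ be nonempty intervals of $[n]$, any two of which are nested or disjoint. Let $\al^t$ be a composition of $|I_t|$ with $\ell_t$ parts. Choose independently and uniformly, for each $t$, a colored permutation $(\pi_t,\phi_t)$ of $I_t$ of type $\al^t$, and a subset $T_t$ of $\{i: \{i,i+1\}\subseteq I_t\}$ of size $|I_t|-\ell_t$. Extend $\pi_t$ by the identity outside $I_t$. Then
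\[
\EE\,H_{\pi_1\cdots\pi_r}(x)=\EE\,(1+x)^{|T_1\cup\dots\cup T_r|}.
\]
In particular, $\pi_1\cdots\pi_r$ is an $n$-cycle with probability $\frac1n\,\mathbb P\bigl(T_1\cup\dots\cup T_r=[n-1]\bigr)$.
\end{thm}

Formula \eqref{eq:MV} is the case $I_1=\dots=I_r=[n]$ of the last statement. It depends on the compositions only through their lengths. The next proposition shows that the functions $\eta_q$ account for all formulas with this property.

\begin{prop}\label{prop:range}
Let $f$ be a class function on $\Sn_n$ and fix $r\ge 1$. The sum of $f(\pi_1\cdots\pi_r)$ over all tuples of colored permutations of types $\al^1,\dots,\al^r$ depends only on $\ell_1,\dots,\ell_r$ if and only if $f$ is a linear combination of $\eta_0,\dots,\eta_{n-1}$. For $n\ge5$, the long cycles form the only conjugacy class whose indicator function has this property.
\end{prop}

\begin{rem}
The identity \eqref{eq:MV} is known for all $r$ \cite{J,BM1,BM2}. Our contribution is the bijection, together with its extension in Theorem~\ref{thm:general}. We have not found Theorem~\ref{thm:nested} in the literature.
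\end{rem}

\subsection{Background}

Jackson \cite{J} obtained his formula from the characters of $\Sn_n$. The bijective study of colored one-face maps began with the work of Lass \cite{L} and of Goulden and Nica \cite{GN} on the Harer--Zagier formula; see also Bernardi \cite{B}. Jackson's formula was proved bijectively for $r=2$ by Schaeffer and Vassilieva \cite{SV} and for $r=3$ by Vassilieva \cite{V1}. Morales and Vassilieva \cite{MV} refined these bijections so that they preserve the sizes of the colors.

Two approaches exist for general $r$. Vassilieva \cite{V2} maps colored factorizations to cactus trees and counts these by Lagrange inversion. The result is a sum of $r\times r$ determinants, which she identifies with Jackson's expression for $r\le3$. Bernardi and Morales \cite{BM1} prove bijectively that $|\cC(\al^1,\dots,\al^r)|$ depends only on the $\ell_t$, and they reduce Jackson's formula to a statement on the probability that a certain random graph is a tree \cite[Theorem 1.6]{BM1}. They establish this statement in \cite{BM2} with a matrix-tree theorem and sign-reversing involutions, and they ask for a more direct proof avoiding the matrix-tree theorem \cite[Question 18]{BM2}. Since their reduction is an equivalence, Corollary~\ref{cor:Jackson} supplies such a proof of that statement. We do not treat the other random graphs of \cite{BM2}.

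We borrow from these works the idea of reading a face as an Eulerian circuit on the colors and encoding it by last exits. They apply this idea to all factors at once, which produces trees with $r$ kinds of vertices. We apply it to a single factor, with an extra vertex that represents the factors already removed. The trees then have one kind of vertex, and Pr\"ufer's code \cite{P} suffices.

Two other results are close to ours. The case of Theorem~\ref{thm:general} with one colored factor, a fixed long cycle and $q=0$ gives the probability $1/(n-\ell+1)$ of F\'eray and Vassilieva \cite{FV}. For factorizations into reflections, weights attached to nested subgroups were studied by Chapuy and Douvropoulos \cite{CD}.

One natural goal is not reached here. The individual coefficients $k^n_{\la^1,\dots,\la^r}$ have a positive formula, due to Goupil and Schaeffer \cite{GS} for $r=2$ and to Poulalhon and Schaeffer \cite{PS} in general. Chapuy, F\'eray and Fusy \cite{CFF} proved the first bijectively and gave partial results for $r=3$. Theorem~\ref{thm:main} counts these coefficients directly in the planar case $\sum_t d_t=n-1$, where the pattern is unique and each color is a single cycle, and there it recovers the formula of Goulden and Jackson \cite{GJ}. In higher genus it determines them only through a change of basis.

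\subsection{Outline of paper}

Section~\ref{sec:reform} introduces markings and reduces Theorem~\ref{thm:main} to the removal of one factor. That operation is constructed in Section~\ref{sec:bij}, using a coding whose proof is deferred to Section~\ref{sec:code}. Section~\ref{sec:cons} proves the remaining statements.

\section{Combinatorial reformulation}\label{sec:reform}

\subsection{Colored cacti and their labelings}

The elements of $\cC(\al^1,\dots,\al^r)$ correspond to rooted one-face $r$-constellations, or \emph{cacti}, with colored vertices \cite{LZ,BM1}. We shall only use the language of permutations. If $\pi$ has cycle type $\mu$, then $p_\mu(\mathbf x)=\sum_\phi\prod_{i\in[n]}x_{\phi(i)}$, where $\phi$ runs over the maps from $[n]$ to the positive integers that are constant on the cycles of $\pi$. So the coefficient of $m_{\la^1}\cdots m_{\la^r}$ in \eqref{eq:series} is $|\cC(\la^1,\dots,\la^r)|$, and the last assertion of Theorem~\ref{thm:main} follows from the first.

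Let $\Omega$ be the set of \emph{labeled cacti}. These are the tuples of colored permutations of types $\al^1,\dots,\al^r$ whose product is any $n$-cycle, together with a point $z\in[n]$. The group $\Sn_n$ acts on $\Omega$ by relabeling the points. The action is free, and each orbit has exactly one element with product $\gamma_n$ and $z=1$. We therefore identify $\cC(\al^1,\dots,\al^r)$ with the set of orbits.

\subsection{Markings and words}

A set \emph{hits} a map $g:[n]\to[n]$ if it meets every cycle (periodic orbit) of $g$. A cyclic order on a set is regarded as a cyclic permutation of that set.

\begin{defn}
A \emph{marking} of $\rho\in\Sn_n$ is a triple $(A,\kappa,z)$, where $A\subseteq[n]$ hits $\rho$, $\kappa$ is a cyclic order on $A$, and $z\in[n]$ is any point. Its \emph{rank} is $|A|-1$. The set of markings of $\rho$ of rank $q$ is denoted by $\cM_q(\rho)$.
\end{defn}

Thus $|\cM_q(\rho)|=n\,q!\,\eta_q(\rho)$. Every marking of the identity has $A=[n]$ and rank $n-1$, and $\Sn_n$ acts simply transitively on these $n!$ markings.

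\begin{defn}
For $q\le q'$, let $\cW(q,d,q')$ be the set of words of length $d$ with distinct letters from $[q']$ in which all of $q+1,\dots,q'$ occur, in increasing order.
\end{defn}

Number the blocks of a pattern in the order of their lexicographically least elements. Let $v_t$ be the word whose $i$th letter is the number of the block containing $(t,i)$. This identifies $\cP_q(d_1,\dots,d_r)$ with the set of tuples
\begin{equation}\label{eq:words}
(v_1,\dots,v_r),\qquad v_t\in\cW(q_{t-1},d_t,q_t),\qquad 0=q_0\le q_1\le\dots\le q_r=q .
\end{equation}
The first word is always $1\,2\cdots d_1$.

\subsection{Reduction to the removal of one factor}

\begin{prop}\label{prop:remove}
Fix $\sigma\in\Sn_n$ and a composition $\al$ of $n$ with $\ell$ parts, and let $d=n-\ell$. Let $(\pi,\phi)$ range over the colored permutations of type $\al$. There are explicit bijections
\begin{align*}
\text{\rm(a)}\quad&\{(\pi,\phi,\mathsf m):\mathsf m\in\cM_q(\pi\sigma)\}\longrightarrow\bigsqcup_{q'\ge q}\cM_{q'}(\sigma)\times\cW(q,d,q')\times[n]\times\Sn_{\ell-1},\\
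\text{\rm(b)}\quad&\{(\pi,\phi,z):\pi\sigma\text{ is an $n$-cycle},\ z\in[n]\}\longrightarrow\cM_d(\sigma)\times\Sn_{\ell-1},
\end{align*}
where $0\le q\le n-1$ in {\rm(a)}. In both cases, relabeling the points of $\sigma$ and of the input relabels the output marking in the same way.
\end{prop}

We prove this in Section~\ref{sec:bij}. Iterating it gives the general form of our result.

\begin{thm}\label{thm:general}
Fix $\sigma\in\Sn_n$, $0\le q\le n-1$ and compositions $\al^1,\dots,\al^r$ of $n$. The tuples of colored permutations of types $\al^1,\dots,\al^r$, equipped with a marking of $\pi_1\cdots\pi_r\sigma$ of rank $q$, are in explicit bijection with
\[
\bigsqcup_{q'\ge q}\cM_{q'}(\sigma)\times\cP_{q'}(q,d_1,\dots,d_r)\times[n]^r\times\prod_{t=1}^r\Sn_{\ell_t-1}.
\]
\end{thm}

\begin{proof}
For $t=1,\dots,r$, apply Proposition~\ref{prop:remove}(a) to $(\pi_t,\phi_t)$ and the current marking, with $\sigma_t=\pi_{t+1}\cdots\pi_r\sigma$ in the role of $\sigma$. This step leaves the later factors unchanged, so it can be inverted once they are known. The composite is therefore a bijection, inverted in the order $t=r,\dots,1$. By \eqref{eq:words}, the $r$ words produced, preceded by $1\,2\cdots q$, form a pattern in $\cP_{q'}(q,d_1,\dots,d_r)$.
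\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a labeled cactus, apply Proposition~\ref{prop:remove}(b) to $(\pi_1,\phi_1,z)$ with $\sigma=\pi_2\cdots\pi_r$. This gives an element of $\Sn_{\ell_1-1}$ and a marking of $\pi_2\cdots\pi_r$ of rank $d_1$. Then apply Theorem~\ref{thm:general} to the remaining $r-1$ factors, with $\sigma=\mathrm{id}$ and $q=d_1$ (there is nothing to do if $r=1$). We obtain a bijection
\[
\Psi:\ \Omega\longrightarrow\cM_{n-1}(\mathrm{id})\times\mathcal D,
\]
where $\mathcal D$ is the target set in Theorem~\ref{thm:main}. The first coordinate of $\Psi$ commutes with relabeling, and $\Sn_n$ is simply transitive on $\cM_{n-1}(\mathrm{id})$. So each orbit in $\Omega$ contains exactly one element whose first coordinate is $([n],\gamma_n,1)$. Define $\Theta$ of the orbit to be the second coordinate of $\Psi$ at that element. This is a bijection from the set of orbits onto $\mathcal D$.

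To compute $\Theta$, run $\Psi$ on any representative, relabel according to the final marking, and run $\Psi$ again. To invert $\Theta$, run $\Psi^{-1}$ and relabel the result. Each step described below takes polynomial time in either direction.
\end{proof}

\section{Construction of the bijection}\label{sec:bij}

In this section and the next, $\sigma$, $\al$, $\ell$ and $d=n-\ell$ are as in Proposition~\ref{prop:remove}.

\subsection{Circuits and arrangements}

We use the bijective form of the BEST theorem (see \cite[Theorem 5.6.2 and its proof]{EC2} or \cite[Section 3]{BM1}). An Eulerian circuit is regarded as a sequence of arcs, so it has a first arc.

\begin{lem}[BEST]\label{lem:BEST}
Let $G$ be a finite digraph, possibly with loops and multiple arcs, in which every vertex has equal and positive in-degree and out-degree. Let $c_0$ be a vertex. Record the order in which a circuit uses the arcs leaving each vertex. This is a bijection from the Eulerian circuits starting at $c_0$ onto the families of such linear orders in which the last arcs of the vertices other than $c_0$ form a tree directed toward $c_0$.
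\end{lem}

The inverse map starts at $c_0$ and always leaves the current vertex by its first unused arc.

\begin{defn}
An \emph{arrangement} consists of a \emph{root color} $c_0\in[\ell]$ and lists $L_1,\dots,L_\ell$ of lengths $\al_1,\dots,\al_\ell$ that together contain each point of $[n]$ once. We write $\phi(x)=c$ if $x$ is in $L_c$. For $c\ne c_0$, the last entry $e_c$ of $L_c$ is the \emph{exit} of $c$. Given $g:[n]\to[n]$, the arrangement is \emph{$g$-acyclic} if the arcs $c\to\phi(g(e_c))$, for $c\neq c_0$, form a tree on $[\ell]$ directed toward $c_0$.
\end{defn}

\begin{prop}\label{prop:code}
For every $g:[n]\to[n]$ there is an explicit bijection from the $g$-acyclic arrangements onto the quadruples $(N,\nu,u,j)$ in which
\begin{itemize}
\item $N$ is a $(d+1)$-subset of $[n]$ that hits $g$, and $\nu$ is a cyclic order on $N$;
\item $u$ is a linear order on $[n]\setminus N$, and $j\in[n]$.
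\end{itemize}
It commutes with relabeling the points of $g$ and of the arrangement.
\end{prop}

This is proved in Section~\ref{sec:code}.

\subsection{The mapping that removes one factor}

Let $(\pi,\phi)$ have type $\al$, put $\rho=\pi\sigma$, and let $(A,\kappa,z)\in\cM_q(\rho)$. The mapping of Proposition~\ref{prop:remove}(a) has three steps.

\medskip
\noindent(i) \emph{The circuit.} Define a digraph $G$ on $[\ell]\cup\{\infty\}$ as follows.
\begin{itemize}
\item Each $x\notin A$ gives an arc $x$ from $\phi(x)$ to $\phi(\sigma x)$. In this case we set $\bar x=x$.
\item Each $x\in A$ gives an arc $x$ from $\phi(x)$ to $\infty$, and an arc $\bar x$ from $\infty$ to $\phi(\sigma x)$.
\end{itemize}
The arcs leaving a color $c$ are the $x$ with $\phi(x)=c$, and the arcs entering it are the $\bar x$ with $\phi(\sigma x)=c$. So in-degrees and out-degrees agree. Note that $G$ does not depend on $\pi$.

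Since $\phi(\rho x)=\phi(\sigma x)$, the arc $\rho x$ starts where $\bar x$ ends. The \emph{excursion} of $x\in A$ is the walk
\[
\bar x,\ \rho x,\ \rho^2x,\ \dots,\ \rho^ix
\]
from $\infty$ to $\infty$, where $i\ge1$ is least with $\rho^ix\in A$. Because $A$ hits $\rho$, the excursions partition the arcs of $G$. Join them in the cyclic order $\kappa$, and start the resulting Eulerian circuit with the arc $z$.

Put $c_0=\phi(z)$. Let $L_c$ list the arcs leaving $c$ in the order of their use, and let $\bar s$ be the last arc used to leave $\infty$. This gives a point $s\in A$ and an arrangement.

\medskip
\noindent(ii) \emph{The code.} Define
\[
g_s(x)=\begin{cases}\sigma(x)&\text{if }x\notin A,\\ \sigma(s)&\text{if }x\in A.\end{cases}
\]
By Lemma~\ref{lem:circuit} below, the arrangement is $g_s$-acyclic. Let $(N,\nu,u,j)$ be its image under Proposition~\ref{prop:code}.

\medskip
\noindent(iii) \emph{The new marking.} Let $y$ be the first element of $A\cup N$ in the sequence $\sigma s,\sigma^2s,\dots$. By Lemma~\ref{lem:hit} below, $y\in N$. Put $w=y$ if $y\in A$, and $w=s$ otherwise. Cut the two cyclic orders at $w$ and $y$ to obtain the words
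\[
\mathsf a=(\kappa w,\kappa^2w,\dots,\kappa^qw),\qquad \mathsf b=(\nu y,\nu^2y,\dots,\nu^dy).
\]
Neither word contains $y$. Let $(x_1,\dots,x_{q'})$ consist of $\mathsf a$ followed by the letters of $\mathsf b$ that are not in $\mathsf a$, in their order. Set
\[
A'=\{y,x_1,\dots,x_{q'}\},\qquad \kappa'=(y\ x_1\cdots x_{q'}),\qquad z'=s .
\]
Define $v\in\cW(q,d,q')$ by $\mathsf b=(x_{v(1)},\dots,x_{v(d)})$. The output consists of $(A',\kappa',z')$, $v$, $j$, and the permutation in $\Sn_{\ell-1}$ that is order-isomorphic to $u$.

\subsection{Proof that the mapping is bijective}

\begin{lem}\label{lem:circuit}
Fix a nonempty set $A\subseteq[n]$ and a cyclic order $\kappa$ on it. Step {\rm(i)} is a bijection from the triples $(\pi,\phi,z)$ such that $A$ hits $\pi\sigma$ onto the pairs formed by a point $s\in A$ and a $g_s$-acyclic arrangement.
\end{lem}

\begin{proof}
An arrangement determines $\phi$, so we may fix $\phi$, and with it $G$. Call an Eulerian circuit of $G$ \emph{admissible} if it starts at a color and uses the arcs $\bar x$, $x\in A$, in the cyclic order $\kappa$. Step (i) produces an admissible circuit.

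Conversely, take an admissible circuit. Let $z$ be its first arc, and define $\pi(\sigma x)$ to be the arc that cyclically follows $\bar x$. At each color this matches the entering arcs with the leaving arcs, so $\pi$ is a permutation preserving $\phi$. Cutting the circuit at $\infty$ gives the excursions of $\pi\sigma$. They contain every arc, so $A$ hits $\pi\sigma$. Hence the pairs $(\pi,z)$ correspond bijectively to the admissible circuits.

Now apply Lemma~\ref{lem:BEST}. Admissibility says that the linear order at $\infty$ is a rotation of $\kappa$, and such a rotation is specified by its last arc $\bar s$. The last arc of a color $c\ne c_0$ goes to $\phi(\sigma e_c)$ if $e_c\notin A$. If $e_c\in A$ it goes to $\infty$, whose last arc goes to $\phi(\sigma s)$. In both cases the next color reached is $\phi(g_s(e_c))$. So the last arcs lead from every vertex to $c_0$ exactly when the arrangement is $g_s$-acyclic.
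\end{proof}

\begin{lem}\label{lem:hit}
Let $s\in A$. A set $N$ hits $g_s$ if and only if
\begin{itemize}
\item[$(*)$] $A\cup N$ hits $\sigma$, and the first element $y$ of $A\cup N$ in the sequence $\sigma s,\sigma^2s,\dots$ belongs to $N$.
\end{itemize}
\end{lem}

\begin{proof}
The cycles of $g_s$ that avoid $A$ are the cycles of $\sigma$ that avoid $A$. The set $N$ meets all of them if and only if $A\cup N$ hits $\sigma$. There is exactly one other cycle of $g_s$, namely $(\sigma s,\dots,\sigma^is)$, where $i\ge1$ is least with $\sigma^is\in A$. The set $N$ meets it if and only if $y\in N$.
\end{proof}

\begin{lem}\label{lem:merge}
Step {\rm(iii)} is a bijection from the tuples $(A,\kappa,s,N,\nu)$ with $|A|=q+1$, $|N|=d+1$, $s\in A$ and $(*)$ onto $\bigsqcup_{q'\ge q}\cM_{q'}(\sigma)\times\cW(q,d,q')$.
\end{lem}

\begin{proof}
Since $w\in\{y,s\}$, we have $A'\cup\{s\}=A\cup N$. The point $y\in A'$ lies in the cycle of $\sigma$ containing $s$, so $A'$ hits $\sigma$. Thus $(A',\kappa',z')$ is a marking of $\sigma$. Moreover, $y$ is the first element of $A'$ in the sequence $\sigma z',\sigma^2z',\dots$.

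We now construct the inverse. Take $(A',\kappa',z')\in\cM_{q'}(\sigma)$ and $v\in\cW(q,d,q')$. Put $s=z'$, let $y$ be the first element of $A'$ in $\sigma s,\sigma^2s,\dots$, and write $\kappa'=(y\ x_1\cdots x_{q'})$. Put
\[
\mathsf a=(x_1,\dots,x_q),\qquad \mathsf b=(x_{v(1)},\dots,x_{v(d)}).
\]
Set $w=y$ if $s$ occurs in $\mathsf a$, and $w=s$ otherwise. In both cases $w$ does not occur in $\mathsf a$. Define the cyclically ordered sets $(A,\kappa)$ and $(N,\nu)$ by $\kappa=(w\ \mathsf a)$ and $\nu=(y\ \mathsf b)$.

Then $s\in A$. Since $v$ contains $q+1,\dots,q'$, we have $A\cup N=A'\cup\{s\}$. The sequence $\sigma s,\sigma^2s,\dots$ reaches $y$ no later than it returns to $s$, so $y$ is also its first element in $A\cup N$. Hence $(*)$ holds.

The two constructions use the same $s$ and $y$, so they are mutually inverse provided that they choose the same $w$.
\begin{itemize}
\item Start with the forward map. If $y\in A\setminus\{s\}$, then $w=y$ and $s$ occurs in $\mathsf a$. Otherwise $w=s$, which does not occur in $\mathsf a$. The backward rule returns $w$ in both cases.
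\item Start with the backward map. If $s$ occurs in $\mathsf a$, then $w=y\in A$. Otherwise $w=s$, and then $y\in A$ only if $y=s$. The forward rule returns $w$ in both cases.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
(a) By Lemma~\ref{lem:circuit}, Proposition~\ref{prop:code} and Lemma~\ref{lem:hit}, steps (i) and (ii) map the inputs bijectively onto the tuples $(A,\kappa,s,N,\nu,u,j)$ with $s\in A$ that satisfy $(*)$. Lemma~\ref{lem:merge} replaces the first five entries by a marking of $\sigma$ and a word. These determine $N$, so $u$ can be recovered from the permutation order-isomorphic to it.

(b) Form $G$ with $A=\emptyset$ and without the vertex $\infty$. As in Lemma~\ref{lem:circuit}, the pairs $(\pi,z)$ for which $\rho=\pi\sigma$ is an $n$-cycle correspond to the Eulerian circuits $z,\rho z,\dots,\rho^{n-1}z$ of $G$. By Lemma~\ref{lem:BEST}, the triples $(\pi,\phi,z)$ then correspond to the $\sigma$-acyclic arrangements. Proposition~\ref{prop:code} turns these into quadruples $(N,\nu,u,j)$. Such a quadruple consists of a marking $(N,\nu,j)\in\cM_d(\sigma)$ and the order $u$, which we again record as an element of $\Sn_{\ell-1}$.

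In both parts, the natural order of the points is used only at the very end, to convert $u$ into a permutation. Hence the output marking commutes with relabeling.
\end{proof}

\section{Proof of Proposition~\ref{prop:code}: coding acyclic arrangements}\label{sec:code}

We need Pr\"ufer's code \cite{P} for trees whose arcs have names and prescribed heads.

\begin{lem}\label{lem:Prufer}
Let $\ell\ge2$ and $c_0\in[\ell]$. Let $E$ be a set of size $\ell-1$ and let $\tau:E\to[\ell]$. Consider the bijections $c\mapsto e_c$ from $[\ell]\setminus\{c_0\}$ to $E$ for which the arcs $c\to\tau(e_c)$ form a tree directed toward $c_0$. Delete the least vertex $c$ with no entering arc, record $e_c$, and repeat until one vertex remains. This maps them bijectively onto the orderings $(f_1,\dots,f_{\ell-1})$ of $E$ with $\tau(f_{\ell-1})=c_0$.
\end{lem}

\begin{proof}
The root has an entering arc as long as another vertex remains. So it is never deleted, and $\tau(f_{\ell-1})=c_0$. The vertex $c_i$ deleted at step $i$ is the least element of $[\ell]$ outside
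\[
\{c_1,\dots,c_{i-1}\}\cup\{\tau(f_i),\dots,\tau(f_{\ell-1})\}.
\]
Hence the ordering determines the bijection.

Conversely, take any ordering with $\tau(f_{\ell-1})=c_0$. The displayed set has at most $\ell-1$ elements and contains $c_0$, so the same rule defines distinct colors $c_1,\dots,c_{\ell-1}$ different from $c_0$. Put $e_{c_i}=f_i$. Since $\tau(f_i)\notin\{c_1,\dots,c_i\}$, the arcs form a tree directed toward $c_0$, and its code is the given ordering.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
If $\ell=1$, every arrangement is $g$-acyclic. Take $N=[n]$, let $\nu$ be the cyclic order of $L_1$, let $u$ be empty, and let $j$ be the first entry of $L_1$. This is a bijection. Now suppose $\ell\ge2$.

For an arrangement, let $E$ be its set of exits and put $N=[n]\setminus E$, so that $|N|=d+1$. If $g$ has a cycle inside $E$, the corresponding colors form a cycle of arcs, and the arrangement is not $g$-acyclic. We may therefore assume that $N$ hits $g$. For $e\in E$, let $\hat g(e)$ be the first element of $N$ in the sequence $g(e),g^2(e),\dots$, and put $\tau(e)=\phi(\hat g(e))$.

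Starting from a color $c\ne c_0$, the arcs $c\to\phi(g(e_c))$ pass through the colors of $g(e_c),g^2(e_c),\dots,\hat g(e_c)$. The intermediate points are exits, so their colors differ from $c_0$. It follows that the arrangement is $g$-acyclic if and only if the arcs $c\to\tau(e_c)$ form a tree directed toward $c_0$. The map $\hat g$ depends only on $g$ and $N$. Thus $\tau$ depends only on where the elements of $N$ are placed, and not on how the exits are assigned to the colors.

Number the positions in the concatenation $L_1\cdots L_\ell$ from $1$ to $n$. Call a position \emph{inner} unless it is the last position of a list $L_c$ with $c\neq c_0$. Given a $g$-acyclic arrangement, we define its code as follows.
\begin{itemize}
\item The order $u=(f_1,\dots,f_{\ell-1})$ on $E$ is given by Lemma~\ref{lem:Prufer}.
\item The cyclic order $\nu$ is the one in which the elements of $N$ occur in $L_1\cdots L_\ell$.
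\item Let $o=\hat g(f_{\ell-1})$, which lies in $L_{c_0}$, and let $i$ be its position. Then $j$ is the $i$th letter of the word
\begin{equation}\label{eq:ref}
f_1,\ \dots,\ f_{\ell-1},\ o,\ \nu o,\ \dots,\ \nu^do .
\end{equation}
\end{itemize}

Conversely, any quadruple $(N,\nu,u,j)$ determines $o$ and the word \eqref{eq:ref}. That word contains each point once, so $j$ determines $i$. The root color must be the index $c_0$ of the list containing position $i$. This fixes the $d+1$ inner positions, and $i$ is one of them. There is exactly one way to fill them with the elements of $N$ in the cyclic order $\nu$ with $o$ in position $i$. The filling determines $\tau$, and $\tau(f_{\ell-1})=c_0$. By Lemma~\ref{lem:Prufer}, exactly one assignment of the exits is $g$-acyclic and has code $u$. So every quadruple has exactly one preimage.

The construction compares colors and positions but never the labels of points, so it commutes with relabeling.
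\end{proof}

\begin{exm}
We apply $\Theta$ to the running example of \cite{MV}. Here $n=6$, $\pi_1=(1\,2\,3\,6)$, $\pi_2=(1\,5\,3)$, $\pi_3=(1\,3\,4)$, and the color classes are $45|1236$, $1345|26$ and $1346|2|5$. With $z=1$, the three removals give
\[
\begin{array}{c|l|c|c|c|c|c|l|c}
t&\text{lists}&c_0&s&u&j&v&\text{new cyclic order}&\text{new point}\\ \hline
1&45|1236&2&&5&1&&(1\,2\,3\,6\,4)&1\\
2&1453|26&1&1&6&1&4325&(3\,6\,4\,1\,2\,5)&1\\
3&1346|2|5&1&4&25&4&514&(4\,1\,2\,5\,3\,6)&4
\end{array}
\]
For instance, at $t=2$ the circuit is $1,\bar2,2,\bar3,4,\bar6,6,\bar4,5,3,\bar1$, and we find $y=w=3$, $\mathsf a=6412$ and $\mathsf b=2145$. The final marking tells us to rename the points $4,1,2,5,3,6$ as $1,\dots,6$. The image under $\Theta$ then consists of $(j_2,j_3)=(2,1)$, three identity permutations, and the pattern with words $1234$, $4325$, $514$.
\end{exm}

\section{Proofs of Corollary~\ref{cor:Jackson}, Theorem~\ref{thm:nested} and Proposition~\ref{prop:range}}\label{sec:cons}

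\begin{proof}[Proof of Corollary~\ref{cor:Jackson}]
Encode $\al^t$ by the set $D_t$ of the $d_t$ elements of $[n-1]$ that are not partial sums of $\al^t$. By Theorem~\ref{thm:main}, a colored factorization is equivalent to the sets $D_t$, numbers $j_2,\dots,j_r\in[n]$, permutations $u_t\in\Sn_{\ell_t-1}$ and a pattern.

Label the blocks containing $(1,1),\dots,(1,d_1)$ by the elements of $D_1$ in increasing order. Label the other $\ell_1-1$ blocks, taken in their order of appearance, by the remaining elements of $[n-1]$ in the order given by $u_1$. As in \eqref{eq:covers}, this turns $D_1$, $u_1$ and the pattern bijectively into a cover with $T_1=D_1$ and permutations $w_t\in\Sn_{d_t}$ for $t\ge2$.

For each $t\ge2$, list $D_t$ in the order $w_t$, then list $[n-1]\setminus D_t$ in the order $u_t$, and insert $n$ in position $j_t$. This maps the quadruples $(D_t,w_t,u_t,j_t)$ bijectively onto $\Sn_n$.
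\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Let $(\pi,\phi)$ be a uniform colored permutation of $[n]$ of type $\al$, and let $d=n-\ell(\al)$. We count both sides of Proposition~\ref{prop:remove}(a), using $|\cM_q(\rho)|=n\,q!\,\eta_q(\rho)$ and the identity $q'!\,|\cW(q,d,q')|=q!\,d!\,M_{q'}(q,d)$, which follows from \eqref{eq:covers} and \eqref{eq:words}. For each fixed $\sigma$ this gives
\begin{equation}\label{eq:step}
\EE\,\eta_q(\pi\sigma)=\binom{n-1}{d}^{-1}\sum_{q'}M_{q'}(q,d)\,\eta_{q'}(\sigma).
\end{equation}

Say that a random subset $U$ of $[n-1]$ \emph{represents} a random permutation $\sigma$ if $\EE\,H_\sigma(x)=\EE\,(1+x)^{|U|}$. Comparing coefficients, this means that for all $q$,
\[
\EE\,\eta_q(\sigma)=\EE\,\#\{K\subseteq[n-1]:\ |K|=q,\ K\cup U=[n-1]\}.
\]
Suppose that $U$ represents $\sigma$ and that $\pi$ is independent of $\sigma$. Then \eqref{eq:step} becomes
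\[
\EE\,\eta_q(\pi\sigma)=\binom{n-1}{d}^{-1}\EE\,\#\{(K,T):\ |K|=q,\ |T|=d,\ K\cup T\cup U=[n-1]\}.
\]
Hence $T\cup U$ represents $\pi\sigma$, where $T$ is a uniform $d$-subset of $[n-1]$ independent of $U$.

We now show by induction on $n+r$ that $T_1\cup\dots\cup T_r$ represents $\pi_1\cdots\pi_r$. For $r=0$ this holds because $H_{\mathrm{id}}=1$. Let $r\ge1$.

Suppose first that some $I_t$ equals $[n]$. Then $\pi_t$ has a conjugation-invariant law and is independent of the other factors. So it can be moved to the left end without changing the law of the product. The claim follows from the previous paragraph and the induction hypothesis for the other $r-1$ factors.

Otherwise, take a maximal interval of the family. It differs from $[n]$, so it contains exactly one of $i$ and $i+1$ for some $i\in[n-1]$. By maximality and the nesting hypothesis, no $I_t$ contains both. The factors then split into two independent groups, acting on $\{1,\dots,i\}$ and on $\{i+1,\dots,n\}$. Both $H_{\pi_1\cdots\pi_r}(x)$ and $(1+x)^{|T_1\cup\dots\cup T_r|}$ factor accordingly, and the induction hypothesis applies to each group.

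The last assertion of the theorem follows by extracting the coefficient of $x^{n-1}$.
\end{proof}

The hypothesis on the intervals cannot be dropped. For $n=3$, $I_1=\{1,2\}$, $I_2=\{2,3\}$ and one color in each factor, the product is a $3$-cycle with probability $1/4$, whereas the formula would give $1/3$.

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Let $V$ be the vector space of class functions with the stated property. Theorem~\ref{thm:general} with $\sigma=\mathrm{id}$ shows that each $\eta_q$ lies in $V$. These $n$ functions are linearly independent, because $\eta_q(\rho)$ is zero when $\rho$ has more than $q+1$ cycles and positive when it has exactly $q+1$.

Conversely, let $f\in V$ and take $\al^t=(1,\dots,1)$ for $t\ge2$. The sum is then $n!^{\,r-1}$ times the coefficient of $\mathbf x^{\al^1}$ in
\[
F=\sum_{\pi\in\Sn_n}f(\pi)\,p_{\mathrm{type}(\pi)}(\mathbf x).
\]
So $F$ lies in the span of the $n$ functions $\sum_{\ell(\la)=\ell}m_\la$, $\ell\in[n]$. The map $f\mapsto F$ is injective, so $\dim V\le n$. Hence the $\eta_q$ form a basis of $V$.

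Finally, let $n\ge5$ and suppose that the indicator function of the class $\mu$ lies in $V$. Then the coefficient of $m_\la$ in $p_\mu$ depends only on $\ell(\la)$. Among the partitions $\la$ of length $\ell(\mu)$, this coefficient is nonzero only for $\la=\mu$. So $\mu$ is the only partition of $n$ of its length, and therefore $\mu$ is $(n)$, $(2,1^{n-2})$ or $(1^n)$. The coefficients of $m_{(n-1,1)}$ and $m_{(n-2,2)}$ are $n-2$ and $\binom{n-2}{2}+1$ in the second case, and $n$ and $\binom n2$ in the third. They differ in both cases, so $\mu=(n)$. The indicator function of that class is $\eta_0/n$, which does lie in $V$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{B} O. Bernardi, An analogue of the Harer--Zagier formula for unicellular maps on general surfaces, \emph{Adv. in Appl. Math.} 48 (2012), 164--180.

\bibitem{BM1} O. Bernardi and A. H. Morales, Bijections and symmetries for the factorizations of the long cycle, \emph{Adv. in Appl. Math.} 50 (2013), 702--722. arXiv:1112.4970.

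\bibitem{BM2} O. Bernardi and A. H. Morales, Some probabilistic trees with algebraic roots, \emph{Electron. J. Combin.} 23(2) (2016). arXiv:1501.01135.

\bibitem{CD} G. Chapuy and T. Douvropoulos, Coxeter factorizations with generalized Jucys--Murphy weights and matrix-tree theorems for reflection groups, \emph{Proc. London Math. Soc.} 126 (2023), 129--191.

\bibitem{CFF} G. Chapuy, V. F\'eray and \'E. Fusy, A simple model of trees for unicellular maps, \emph{J. Combin. Theory Ser. A} 120 (2013), 2064--2092.

\bibitem{FV} V. F\'eray and E. A. Vassilieva, Bijective enumeration of some colored permutations given by the product of two long cycles, \emph{Discrete Math.} 312 (2012), 279--292.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group, \emph{European J. Combin.} 13 (1992), 357--365.

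\bibitem{GN} I. P. Goulden and A. Nica, A direct bijection for the Harer--Zagier formula, \emph{J. Combin. Theory Ser. A} 111 (2005), 224--238.

\bibitem{GS} A. Goupil and G. Schaeffer, Factoring $n$-cycles and counting maps of given genus, \emph{European J. Combin.} 19 (1998), 819--834.

\bibitem{J} D. M. Jackson, Some combinatorial problems associated with products of conjugacy classes of the symmetric group, \emph{J. Combin. Theory Ser. A} 49 (1988), 363--369.

\bibitem{LZ} S. K. Lando and A. K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{L} B. Lass, D\'emonstration combinatoire de la formule de Harer--Zagier, \emph{C. R. Acad. Sci. Paris S\'er. I} 333 (2001), 155--160.

\bibitem{MV} A. H. Morales and E. A. Vassilieva, Direct bijective computation of the generating series for 2 and 3-connection coefficients of the symmetric group, arXiv:1101.3614.

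\bibitem{PS} D. Poulalhon and G. Schaeffer, Factorizations of large cycles in the symmetric group, \emph{Discrete Math.} 254 (2002), 433--458.

\bibitem{P} H. Pr\"ufer, Neuer Beweis eines Satzes \"uber Permutationen, \emph{Arch. Math. Phys.} 27 (1918), 142--144.

\bibitem{SV} G. Schaeffer and E. A. Vassilieva, A bijective proof of Jackson's formula for the number of factorizations of a cycle, \emph{J. Combin. Theory Ser. A} 115 (2008), 903--924.

\bibitem{EC2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{V1} E. A. Vassilieva, Bijective enumeration of 3-factorizations of an $N$-cycle, \emph{Ann. Comb.} 16 (2012), 367--387.

\bibitem{V2} E. A. Vassilieva, Long cycle factorizations: bijective computation in the general case, \emph{DMTCS Proc.} AS (FPSAC 2013), 1077--1088. arXiv:1211.6066.

\end{thebibliography}

\end{document}
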